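\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{statementC}{Statement C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ue}{\mathrm{e}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Small fundamental solutions to the Pell equation]
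{An elementary count of small fundamental solutions to the Pell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary lower bound for the number of $D\leq x$ such that the fundamental solution of $t^2-Du^2=1$ is at most $D^{\frac12+\alpha}$, where $\alpha\in[\frac12,1]$. For $\alpha<\frac{28}{55}$ the bound is an asymptotic formula. It implies the lower bounds stated by Xi for all parameters for which they are true, and shows that they need a correction when $\alpha$ is very close to $\frac12$. The proof uses neither smooth numbers, nor Weil's bound, nor the quadratic large sieve.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a non-square integer $D\geq2$, write the solutions in positive integers of
\begin{equation}\label{eq:Pell}
t^2-Du^2=1
\end{equation}
as $\eta_D=t+u\sqrt D$. They are the positive powers of the least one, the fundamental solution $\varepsilon_D$, and $\varepsilon_D>2\sqrt D$. Let $S(x,\alpha)$ be the number of pairs $(\eta_D,D)$ with $D\leq x$ and $\eta_D\leq D^{\frac12+\alpha}$. Let $S^\rf(x,\alpha)$ count those with $\eta_D=\varepsilon_D$. The range $\alpha\leq\frac12$ was settled in \cite{Ho84}.

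\begin{theoremA}[Hooley]
Fix $\varepsilon_0\in\,]0,\frac12[$. Uniformly for $\varepsilon_0\leq\alpha\leq\frac12$, as $x\to+\infty$,
\[
S(x,\alpha)=S^\rf(x,\alpha)=\Big(\frac{4\alpha^2}{\pi^2}+o(1)\Big)\sqrt x\log^2x .
\]
\end{theoremA}

From now on $\alpha\in[\frac12,1]$ and $\beta:=\alpha-\frac12$. In this range Hooley's conjecture, as recorded in \cite{Bou15,Xi18}, predicts the constant $(4\alpha-1)/\pi^2$ for $S^\rf(x,\alpha)$. The results towards it have the shape
\begin{align}
S^\rf(x,\alpha)&\geq\frac1{\pi^2}\big\{4\alpha-1-4\beta^2+G(\alpha)-o(1)\big\}\sqrt x\log^2x,\label{eq:Sf}\\
S(x,\alpha)&\geq\frac1{\pi^2}\big\{4\alpha-1-3\beta^2+G(\alpha)-o(1)\big\}\sqrt x\log^2x.\label{eq:S}
\end{align}
The first of these results is in \cite{Fo16}.

\begin{theoremB}[Fouvry]
The bounds \eqref{eq:Sf} and \eqref{eq:S} hold with $G=0$, uniformly for $\alpha\in[\frac12,1]$.
\end{theoremB}

Bourgain \cite{Bou15} obtained $G(\alpha)=4\beta^2-O(\beta^{2+c})$ for some $c>0$. Xi \cite[Theorem 1.1]{Xi18} then stated an explicit gain on the whole range. (We refer throughout to the arXiv text of that paper.) Let $\rho$ be the Dickman function, and put
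\[
F_\theta(\alpha)=\begin{cases}
24\alpha-4(5+2\theta)\alpha^2-(7-2\theta),&\alpha\leq\frac6{11+2\theta},\\[1mm]
864(11+2\theta)^{-2}-(7-2\theta),&\alpha>\frac6{11+2\theta}.
\end{cases}
\]

\begin{statementC}[Xi]
For fixed $\theta\in\,]0,\frac12[$, the bounds \eqref{eq:Sf} and \eqref{eq:S} hold with $G=G_\theta:=\frac16\rho(1/\theta)F_\theta$, uniformly for $\alpha\in[\frac12,1]$.
\end{statementC}

We prove the following theorem by a shorter and more elementary argument.

\begin{theorem}\label{thm:main}
Put
\[
\kappa=\frac76\prod_{p>2}\Big(1+\frac1{(p+1)^2}\Big)\approx1.33,\qquad
G^*(\alpha)=4\min\Big\{\beta,\frac1{110}\Big\}^2+(\kappa-1)\beta^2 .
\]
As $x\to+\infty$, the bounds \eqref{eq:Sf} and \eqref{eq:S} hold with $G=G^*$, uniformly for $\alpha\in[\frac12,1]$. For fixed $\alpha\in[\frac12,\frac{28}{55}[$ both are asymptotic equalities; in particular
\[
S^\rf(x,\alpha)=\frac1{\pi^2}\big\{4\alpha-1+(\kappa-1)\beta^2+o(1)\big\}\sqrt x\log^2x .
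\]
\end{theorem}

Statement C cannot be proved exactly as printed, because it is false near $\alpha=\frac12$. Indeed, for small $\beta$ we have
\begin{equation}\label{eq:linear}
F_\theta(\alpha)=4(1-2\theta)\beta-4(5+2\theta)\beta^2,
\end{equation}
so $G_\theta$ has order $\beta$, whereas the true gain is $(3+\kappa)\beta^2$. Theorem \ref{thm:main} decides the statement for all values of the parameters.

\begin{corollary}\label{cor}
Fix $\theta\in\,]0,\frac12[$. The bounds of Statement {\rm C} hold uniformly on the set of $\alpha\in[\frac12,1]$ with $G_\theta(\alpha)\leq(3+\kappa)\beta^2$, and this set contains $[\frac{28}{55},1]$. At every other $\alpha$ both bounds are false.
\end{corollary}

For instance, they fail at $\theta=\frac13$, $\alpha=0.501$. The cause is a slip in the evaluation of a main term. Remark \ref{rem} locates it, and shows that Theorem \ref{thm:main} implies the corrected statement on all of $[\frac12,1]$.

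The term $(\kappa-1)\beta^2$ shows that the conjectured constant must also be modified. It comes from squares of units that become fundamental in a smaller order. For example, if $\varepsilon_D=t+u\sqrt D$ with $u$ odd, then $\varepsilon_{4D}=\varepsilon_D^2$.

As in \cite{Fo16,Bou15,Xi18}, the main difficulty is to find cancellation in
\[
\sum_m\sum_n\ue\Big(\frac{h\overline n^2}{m^2}\Big)
\]
when $m$ and $n$ have nearly the same size. Bourgain keeps only well-factorable $n$, and Xi only smooth $m$. We keep all pairs and change the modulus. On a line $n+jm=q$, reciprocity turns the phase into a fraction with denominator $q^3$. Almost every pair $(m,n)$ lies on about the expected number of lines for which $q$ has a prime factor of a convenient size. On such a line, two differencing steps leave a geometric series.

The reduction to these sums comes from Hooley and Fouvry, and the use of quadratic characters for large $n$ from Fouvry. The first differencing step is the $q$-analogue of van der Corput's method \cite{HB78}, which Xi brought to this problem. The expansion of the phase along a progression is in the manner of Postnikov. The number of lines is controlled by Tur\'an's variance argument \cite{Tu34}, as in the work of Daboussi and K\'atai \cite{Ka86}. With one linear form that argument saves very little; with many forms $n+jm$ it saves a power.

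Besides textbook facts, such as the inequalities of Chebyshev, Erd\H os--Tur\'an and P\'olya--Vinogradov, we quote only Theorem A, which serves to pass from $S$ to $S^\rf$. No result of \cite{Fo16,Bou15,Xi18} is used.

\subsection*{Notation and convention}
We write $\ue(y)=\ue^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to $\bZ$. In a fraction, a bar denotes the inverse modulo the denominator. The number and the product of the primes dividing $r$ are $\omega(r)$ and $\rad(r)$. The relation $n\sim N$ stands for $N<n\leq2N$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line.

We fix $\delta\in\,]0,\frac1{200}]$ and take $x$ large. The constant in $O(\delta)$ is absolute. Other implied constants, and the terms $o(1)$, may depend on $\delta$ and $\varepsilon$ but not on $\alpha$.

\section{Fundamental transformations}

\subsection{A parametrization of the solutions}
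For $c\in\{\pm1,\pm2\}$, let $\cP_c$ be the set of pairs of positive integers $m,n$ with $(m,n)=(mn,c)=1$. Call $(c,m,n,A)$ \emph{admissible} if
\[
(m,n)\in\cP_c,\qquad m<n,\qquad A\geq1,\qquad An^2\equiv c\pmod{m^2}.
\]
The following factorization is classical; see \cite{Di26} for a recent use of it in upper bounds. It makes a dissection according to the power of $2$ in $u$ unnecessary.

\begin{lemma}\label{lm:param}
The formulas $u=2mn/|c|$ and $D=A(An^2-c)/m^2$ define an injection from admissible quadruples to solutions $(\eta_D,D)$. It misses only $O(\sqrt x)$ solutions with $D\leq x$. Moreover,
\begin{equation}\label{eq:sizes}
\Big|\sqrt D-\frac{An}m\Big|\leq1,\qquad \frac{m^2}A<\frac{\eta_D}D<\frac{12m^2}A .
\end{equation}
\end{lemma}

\begin{proof}
Given a solution of \eqref{eq:Pell}, put $c=2$ if $u$ is odd and $c=1$ otherwise. The integers $c(t\pm1)/2$ have difference $c$ and product $D(cu/2)^2$, and $cu/2$ is prime to $c$. Hence there is a unique factorization $cu/2=mn$ with $(m,n)\in\cP_c$ and
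\[
c(t+1)/2=An^2,\qquad c(t-1)/2=Bm^2,\qquad D=AB
\]
for some positive integers $A,B$. Conversely, a positive solution of $An^2-Bm^2=c$ with $c\in\{1,2\}$ and $(m,n)\in\cP_c$ gives back a solution of \eqref{eq:Pell}, with the right parity of $u$. If $m=n$, then $m=n=1$ and $D=B(B+c)$; these are the missed solutions. If $m>n$, exchange $(m,B)$ with $(n,A)$ and replace $c$ by $-c$. Once $n>m$, the condition $B>0$ is automatic.

Since $D=(An/m)^2-cA/m^2$, we have $|\sqrt D-An/m|\leq|c|/(mn)\leq1$. Both $\sqrt D$ and $An/m$ exceed $1$, so their ratio lies in $]\frac12,2[$. The second part of \eqref{eq:sizes} now follows from $2mn\sqrt D<\eta_D<6mn\sqrt D$.
\end{proof}

\subsection{The counting function}
Put $Q=x^{\frac14-\delta}$. Let $T(X,H)$ be the number of admissible quadruples such that
\begin{equation}\label{eq:range}
\frac1H<\frac A{m^2}\leq\frac X{mn}
\end{equation}
and
\begin{equation}\label{eq:good}
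m\leq Q\quad\text{or}\quad mn\leq x^{\frac{28}{55}-\delta}.
\end{equation}
By \eqref{eq:sizes}, the parameter $X$ controls $\sqrt D$ and $H$ controls $\eta_D/D$.

\begin{proposition}\label{prop}
For $X\asymp\sqrt x$ and $H\asymp x^\beta$, we have
\[
T(X,H)=\frac1{\pi^2}\big\{4\alpha-1-3\beta^2+G^*(\alpha)+O(\delta)+o(1)\big\}X\log^2x .
\]
\end{proposition}

\section{Evaluation of $T(X,H)$}

In the coordinates $m=x^y$, $n=x^z$, the relevant region is
\[
\Omega=\big\{0\leq y\leq z\leq y+\tfrac12,\ y+z\leq\alpha\big\}\setminus
\big\{y>\tfrac14-\delta,\ y+z>\tfrac{28}{55}-\delta\big\}.
\]
The first set has area $(\alpha^2-\beta^2)/4=(4\alpha-1)/16$. Its part with $y>\frac14$ is a triangle of area $\beta^2/4$. As $\frac{28}{55}=\frac12+\frac1{110}$, it follows that
\begin{equation}\label{eq:area}
16|\Omega|=4\alpha-1-4\beta^2+4\min\{\beta,\tfrac1{110}\}^2+O(\delta).
\end{equation}
Write $T(X,H)=T_1+T_2$, according as $n\leq Q^2$ or $n>Q^2$. Let $\Omega_1$ and $\Omega_2$ be the corresponding parts of $\Omega$.

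\subsection{Small $n$: reduction to exponential sums}
Let $1\leq M\leq N$, let $\cR\subset[M,2M]\times[N,2N]$ be a product of two intervals, and put
\[
\fS(h)=\sum_{(m,n)\in\cR\cap\cP_c}\ue\Big(\frac{h\overline n^2}{m^2}\Big).
\]
The next theorem is proved in Section \ref{sec:exp}.

\begin{theorem}\label{thm:exp}
Let $h$ be a non-zero integer.
\begin{enumerate}
\item[(i)] If $4|h|<M$, then $\fS(h)\ll M^{2+\varepsilon}$.
\item[(ii)] If $M\geq N^{13/14}$ and $|h|\leq2N^{1/28}$, then $\fS(h)\ll MN^{27/28+\varepsilon}$.
\end{enumerate}
\end{theorem}

The congruence $An^2\equiv c\pmod{m^2}$ says that $A/m^2\equiv c\overline n^2/m^2\pmod 1$. Let $J\subset\,]0,\infty[$ be a bounded interval. By the Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mo94}, the number of solutions with $(m,n)\in\cR\cap\cP_c$ and $A/m^2\in J$ is
\begin{equation}\label{eq:ET}
|J|\,|\cR\cap\cP_c|+E,\qquad E\ll\frac{MN}L+\sum_{1\leq h\leq L}\frac{|\fS(ch)|}h,
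\end{equation}
for any $L>0$.

Suppose that $N\leq Q^2$ and that $(M,N)$ satisfies \eqref{eq:good}. We claim that $E\ll x^{\frac12-\frac\delta2}$. If $M\leq Q$, take $L=M/9$; then (i) gives $E\ll N+M^{2+\varepsilon}$, which suffices. If $M>Q$, then $N<x^{57/220}$, so $N^{13/14}<x^{0.241}<M$. Taking $L=N^{1/28}$, we get from (ii) that
\[
E\ll MN^{\frac{27}{28}+\varepsilon}\leq(MN)^{\frac{55}{56}+\varepsilon}\ll x^{\frac12-\frac\delta2}.
\]

The pairs that contribute to $T_1$ lie in the plane region $\cW$ defined by $1\leq m<n\leq Q^2$, $mn\leq XH$ and \eqref{eq:good}. Put $\xi=1+1/\log x$, and consider the rectangles $[M,\xi M[\,\times[N,\xi N[$ with $M,N\in\{1,\xi,\xi^2,\dots\}$. There are $O(\log^4x)$ of them that meet $\cW$, and the claim applies to each of these. On such a rectangle, the interval in \eqref{eq:range} lies between the fixed intervals
\[
\big]1/H,\,X/(\xi^2MN)\big]\quad\text{and}\quad\big]1/H,\,X/(MN)\big],
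\]
both of length $(1+o(1))X/(mn)+O(1/H)$.

Sum \eqref{eq:ET} over the rectangles inside $\cW$ to bound $T_1$ from below, and over those meeting $\cW$ to bound it from above. The terms $O(1/H)$ contribute $O(X\log x)$, because $mn\ll XH$. Lemma \ref{lm:density} evaluates the sums of $1/(mn)$, and the densities of the four sets $\cP_c$ add up to $(6+6+2+2)/\pi^2$. Therefore
\begin{equation}\label{eq:T1}
T_1=\frac1{\pi^2}\big(16|\Omega_1|+o(1)\big)X\log^2x .
\end{equation}

\subsection{Large $n$: real characters}
When $n>Q^2$, condition \eqref{eq:good} just says $m\leq Q$. Fix $c$, $m$ and $A$ with $(m,c)=1$. Then $n$ runs over $]Q^2,Xm/A]$, and we may suppose that $(m,A)$ lies in the convex set
\[
\cA=\{(m,A):\ 1\leq m\leq Q,\ \ A\geq1,\ \ m^2/H<A\leq Xm/Q^2\}.
\]
The admissible $n$ fill $\nu_c(m,A)$ classes modulo $|c|m^2$, where
\[
\nu_c(m,A)=\sum_{\substack{\chi\bmod m^2\\ \chi\text{ real}}}\chi(cA).
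\]
Since $m\leq Q$, their number is
\[
\nu_c(m,A)\Big(\frac X{|c|mA}+O\Big(\frac{Q^2}{m^2}\Big)\Big).
\]
As a function of $A$, the number $\nu_c(m,A)$ is non-negative, has period $2m$ and has mean at most $1$. Its sum over $A\leq Xm/Q^2$ is thus $O(Xm/Q^2)$. Hence
\begin{equation}\label{eq:T2chars}
T_2=X\sum_c\frac1{|c|}\sum_{\substack{(m,A)\in\cA\\(m,c)=1}}\frac1{mA}
\sum_{\substack{\chi\bmod m^2\\ \chi\text{ real}}}\chi(cA)+O(X\log x).
\end{equation}
There are three kinds of terms.

\emph{Principal characters.} These select the pairs with $(m,cA)=1$. Their densities, weighted by $1/|c|$, add up to $(6+6+\frac42+\frac42)/\pi^2$. The substitution $m=x^y$, $A=x^{\frac12+y-z}$ preserves logarithmic area, and carries $\cA$ to $\Omega_2$ up to a displacement $O(1/\log x)$ of the sides. By Lemma \ref{lm:density}, the contribution is $\pi^{-2}(16|\Omega_2|+o(1))X\log^2x$.

\emph{Non-principal characters, $cA$ not a square.} These contribute $O(X\log x)$, by Lemma \ref{lm:chars}.

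\emph{Non-principal characters, $cA$ a square.} Here $c\in\{1,2\}$ and $A=ca^2$. If $\gamma(m)$ is the number of real characters modulo $m^2$, the contribution is
\[
X\sum_{c=1,2}\ \sum_{a\geq1}\frac1{(ca)^2}\sum_{\substack{m:\ (m,ca^2)\in\cA\\(m,ca)=1}}\frac{\gamma(m)-1}m .
\]
For fixed $a$ and large $x$, the variable $m$ runs from $1$ to $\min\{Q,a\sqrt{cH}\}=x^{\beta/2+O(\delta)+o(1)}$. By Lemma \ref{lm:gamma}, in the notation used there, the inner sum is
\[
\pi^{-2}\big(g(ca)\beta^2+O(\delta)+o(1)\big)\log^2x.
\]
It is also $O(\log^2x)$ uniformly in $a$, so we may sum this over $a$. Since
\[
\sum_{c=1,2}\ \sum_{a\geq1}\frac{g(ca)}{(ca)^2}
=\Big(1+\frac{2g(2)}3\Big)\prod_{p>2}\Big(1+\frac{g(p)}{p^2-1}\Big)=\kappa,
\]
we conclude that
\begin{equation}\label{eq:T2}
T_2=\frac1{\pi^2}\big(16|\Omega_2|+\kappa\beta^2+O(\delta)+o(1)\big)X\log^2x .
\end{equation}
Proposition \ref{prop} follows from \eqref{eq:area}, \eqref{eq:T1} and \eqref{eq:T2}.

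\subsection{Concluding Theorem \ref{thm:main}}
Take $H=\delta x^\beta/12$. Suppose that an admissible quadruple has $\delta\sqrt x+1<An/m\leq\sqrt x-1$ and $m^2/A<H$. By \eqref{eq:sizes} and $2\beta\leq1$, we get $\delta^2x<D\leq x$ and $\eta_D/D<\delta x^\beta\leq D^\beta$. Thus
\[
S(x,\alpha)\geq T(\sqrt x-1,H)-T(\delta\sqrt x+1,H).
\]
As $\delta$ is arbitrarily small, Proposition \ref{prop} gives \eqref{eq:S} with $G=G^*$.

Conversely, fix $\alpha<\frac{28}{55}$ and take $\delta<\frac{28}{55}-\alpha$. A quadruple counted by $S(x,\alpha)$ has $An/m\leq\sqrt x+1$ and $m^2/A<x^\beta$. Multiplying these gives $mn<2x^\alpha$, so \eqref{eq:good} holds for large $x$. Hence
\[
S(x,\alpha)\leq T(\sqrt x+1,x^\beta)+O(\sqrt x),
\]
and \eqref{eq:S} is an asymptotic equality.

Finally $\varepsilon_D^3>D^{3/2}$, so the non-fundamental solutions counted by $S(x,\alpha)$ are the squares $\varepsilon_D^2\leq D^{1+\beta}$. By Theorem A,
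\[
S(x,\alpha)-S^\rf(x,\alpha)=S^\rf(x,\beta/2)=\frac1{\pi^2}\big(\beta^2+o(1)\big)\sqrt x\log^2x .
\]
This is uniform down to $\beta=0$, because $S^\rf(x,\cdot)$ is non-decreasing. The assertions on $S^\rf(x,\alpha)$ follow. \qed

\subsection{Concluding Corollary \ref{cor}}
Put $\sigma=1-2\theta$. The function $F_\theta$ is non-decreasing, and its maximum
\[
F_\theta(1)=\frac{\sigma^2(18-\sigma)}{(12-\sigma)^2}
\]
increases with $\sigma$. Since $\rho$ is non-increasing, its standard values at $2,\frac52,3,4$ give the following upper bounds.
\[
\begin{array}{c|cccc}
1/\theta&]2,\frac52]&[\frac52,3]&[3,4]&[4,\infty[\\[1mm]\hline
\rho(1/\theta)&0.307&0.131&0.049&0.005\\
F_\theta(1)&0.0052&0.0145&0.034&0.141
\end{array}
\]
In every case,
\begin{equation}\label{eq:max}
G_\theta(\alpha)\leq G_\theta(1)<0.0019/6<4/110^2 .
\end{equation}
For $\alpha\geq\frac{28}{55}$ we therefore have $G_\theta(\alpha)<G^*(\alpha)\leq(3+\kappa)\beta^2$, and the bounds of Statement C follow from Theorem \ref{thm:main}. For $\alpha<\frac{28}{55}$ we have $G^*(\alpha)=(3+\kappa)\beta^2$, and by Theorem \ref{thm:main} this gain is valid and no larger one is. \qed

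\begin{remark}\label{rem}
In \cite[Section 3.3]{Xi18}, the gain $B'(x,\alpha)$ is computed with the weight $\log(\sqrt x\,u_1^{-(5+2\theta)/3})$. This is the logarithmic length of the range $\sqrt x/u_1<u_2\leq xu_1^{-(8+2\theta)/3}$. The conditions $u_1<u_2$ and $u_1u_2\leq x^\alpha$, which are part of the definition of the set $\mathscr V_2$ there, have been lost. With them restored, $G_\theta(\alpha)$ is replaced by $16\rho(1/\theta)$ times the area of
\[
\big\{\tfrac14<y<z<\min\{\alpha-y,\ 1-\tfrac{8+2\theta}3y\}\big\}.
\]
This area is at most $\beta^2/4$, and also at most $\sigma^2/(96(12-\sigma))\leq F_\theta(1)/96$. By \eqref{eq:max}, the corrected gain is at most $4\min\{\beta,\frac1{110}\}^2\leq G^*(\alpha)$ for all $\theta$ and $\alpha$.
\end{remark}

\section{Estimate for double exponential sums}\label{sec:exp}

This section contains the proof of Theorem \ref{thm:exp}. We use twice the following bound, valid for $K>0$ and integers $k$ and $r\geq1$:
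\begin{equation}\label{eq:geom}
\sum_{\substack{v\bmod r\\ r\nmid kv}}\Big\|\frac{kv}r\Big\|^{-1}\ll r\log 2r,\qquad
\sum_{v\bmod r}\min\Big\{K,\Big\|\frac{kv}r\Big\|^{-1}\Big\}\ll(k,r)K+r\log2r .
\end{equation}
It holds because $kv$ runs $(k,r)$ times over the multiples of $(k,r)$ modulo $r$.

\subsection{Proof of (i)}
Fix $m$. Membership of $\cP_c$ depends only on the class $b$ of $n$ modulo $2m$, and for $n=b+2mk$ we have
\[
\frac{h\overline n^2}{m^2}\equiv\frac{h\overline b^2}{m^2}-\frac{4h\overline b^3}m\,k\pmod1 .
\]
As $m\nmid4h$, the sum over $k$ is $O(\|4h\overline b^3/m\|^{-1})$. Cubing is at most $3^{\omega(m)}$-to-one on the units modulo $m$. By \eqref{eq:geom}, the sum over $n$ is therefore $O(m^{1+\varepsilon})$. Summing over $m$ proves (i).

\subsection{Sums along a line}
For (ii) we may assume that $N$ is large. Put $P=N^{1/28}$ and $Y=P^{26}$, so that $Y\leq M\leq P^{28}$ and $0<|h|\leq2P$.

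\begin{lemma}\label{lm:line}
Let $j\sim P^2$ be an integer, let $\ell\sim P^8$ be a prime, and let $q=\ell r$ be a multiple of $\ell$ with $P^{28}\leq q\leq6P^{30}$. For any interval $I$ of length at most $Y$ and either sign,
\[
\Sigma:=\sum_{\substack{m\in I\\(m,q)=1}}(\pm1)^m\,\ue\Big(-h\frac{q\overline m^2+2j\overline m}{q^3}\Big)\ll P^{25+\varepsilon}\frac r{\rad(r)} .
\]
\end{lemma}

\begin{proof}
We first remove $\ell$ from the modulus. Let $Z(m)$ be the summand, extended by zero. Average $\Sigma$ over the shifts $m\mapsto m+a\ell^3$ with $1\leq a\leq P^2$, all of size $O(Y)$. Cauchy's inequality gives
\begin{equation}\label{eq:vdC}
|\Sigma|^2\ll\frac{Y^2}{P^2}+Y\max_{1\leq a\leq P^2}|C_a|,\qquad C_a=\sum_mZ(m+a\ell^3)\overline{Z(m)} .
\end{equation}
Fix $a$ and put $s=a\ell^3$. Then
\[
\Big(\frac q{m^2}+\frac{2j}m\Big)-\Big(\frac q{(m+s)^2}+\frac{2j}{m+s}\Big)=sf(m),
\]
where
\[
f(m)=\frac{2j}{m(m+s)}+\frac{q(2m+s)}{m^2(m+s)^2}.
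\]
Since $s/q^3=a/r^3$, there is an interval $I'\subset I$ such that
\[
|C_a|=\Big|\sum_{\substack{m\in I'\\(m(m+s),r)=1}}\ue\Big(\frac{ahf(m)}{r^3}\Big)\Big|+O(Y/\ell).
\]
Here $f(m)$ is read modulo $r^3$, and the error accounts for the terms with $\ell\mid m(m+s)$.

The sum is now longer than $r$. Indeed $P^{20}\ll r\ll P^{22}$, so $K:=2Y/r$ satisfies $P^4\ll K\ll P^6$. For each class $b$ modulo $r$ with $(b(b+s),r)=1$, let $W_b$ be the part of the sum with $m=b+rk$. It has at most $K$ terms. The Taylor coefficients of $f$ at $b$ lie in $\bZ[1/(b(b+s))]$, and $r\mid q$. Hence
\[
f(b+rk)\equiv f(b)+f'(b)rk+2j\phi(b)r^2k^2\pmod{r^3},\qquad
\phi(b)=\frac{3b^2+3bs+s^2}{b^3(b+s)^3}.
\]
So the phase of $W_b$ is quadratic in $k$. Expanding the square and summing the resulting geometric series, we get
\[
|W_b|^2\ll K+\sum_{1\leq d\leq K}\min\Big\{K,\Big\|\frac{4ahjd\,\phi(b)}r\Big\|^{-1}\Big\}.
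\]

For any $v$, the polynomial $3b^2+3bs+s^2-vb^3(b+s)^3$ in $b$ has degree at most $6$, and its coefficient of $b^2$ is $3$. It thus has at most six roots modulo any prime, trivially so modulo $3$. It follows that $\phi$ takes each value modulo $r$ at most
\[
V=6^{\omega(r)}r/\rad(r)
\]
times. Moreover $0<|4ahjd|K\ll P^{17}\ll r$. By \eqref{eq:geom}, we obtain $\sum_b|W_b|^2\ll VKr\log r$. Cauchy's inequality then gives
\[
C_a\ll r(VK\log r)^{1/2}+Y/\ell\ll YP^{-2}(V\log r)^{1/2}.
\]
Inserting this in \eqref{eq:vdC} yields $\Sigma\ll YP^{-1}(V\log r)^{1/4}$, which implies the lemma.
\end{proof}

\subsection{Proof of (ii)}
Let $\cD$ be the set of pairs $(j,\ell)$ with $j\sim P^2$ an integer and $\ell\sim P^8$ a prime. Put
\[
w(m,n)=|\{(j,\ell)\in\cD:\ \ell\mid n+jm\}|,\qquad
\lambda=\sum_{(j,\ell)\in\cD}\frac1\ell\asymp\frac{P^2}{\log P}.
\]
Let $R$ be the number of integer points of $\cR$. One condition $\ell\mid n+jm$ holds at $R/\ell+O(N)$ of them. The conditions for two distinct pairs $(j,\ell)$ and $(j',\ell')$ hold together at $R/(\ell\ell')+O(N)$ points. Indeed, if $\ell\neq\ell'$, they fix $n$ modulo $\ell\ell'$ for each $m$. If $\ell=\ell'$, then $0<|j-j'|<\ell$, and they say that $\ell\mid m$ and $\ell\mid n$. Since $|\cD|^2\ll P^{20}\leq M$, we get
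\[
\sum_{(m,n)\in\cR\cap\bZ^2}(w(m,n)-\lambda)^2\leq\lambda R+O(N|\cD|^2)\ll\lambda MN .
\]
By Cauchy's inequality, inserting the weight $w/\lambda$ in $\fS(h)$ costs $O(MN\lambda^{-1/2})$. That is,
\begin{equation}\label{eq:lines}
\fS(h)=\frac1\lambda\sum_{(j,\ell)\in\cD}\ \sum_{r\geq1}\
\sum_{\substack{(m,n)\in\cR\cap\cP_c\\ n+jm=\ell r}}\ue\Big(\frac{h\overline n^2}{m^2}\Big)+O(MP^{27+\varepsilon}).
\end{equation}

Consider a non-empty inner sum, and put $q=\ell r$. As $N\leq P^2M$, we have $N\leq q\leq6P^2M$, and so $r\leq6MP^{-6}$. The variable $m$ runs over the integers prime to $q$ in an interval of length at most $N/j\leq Y$. If $|c|=2$ it must also be odd, which we detect by $\frac12(1-(-1)^m)$.

From $n=q-jm$ we get $n^2(q+2jm)\equiv q^3\pmod{m^2}$. The reciprocity law $\overline a/b+\overline b/a\equiv1/(ab)\pmod 1$ now gives
\[
\frac{\overline n^2}{m^2}\equiv\frac{(q+2jm)\overline q^3}{m^2}
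\equiv-\frac{q\overline m^2+2j\overline m}{q^3}+\frac{q+2jm}{m^2q^3}\pmod1 .
\]
The last fraction is $O(q^{-2})$, and deleting it changes the inner sum by $O(1)$. Lemma \ref{lm:line} therefore applies. Finally $|\cD|\leq2P^8\lambda$, and
\[
\sum_{r\leq t}\frac r{\rad(r)}\leq t^{1+\varepsilon}\sum_{r\geq1}\frac{r^{-\varepsilon}}{\rad(r)}
=t^{1+\varepsilon}\prod_p\Big(1+\frac1{p(p^\varepsilon-1)}\Big)\ll t^{1+\varepsilon}.
\]
Hence \eqref{eq:lines} gives
\[
\fS(h)\ll P^8\cdot MP^{-6}\cdot P^{25+\varepsilon}+MP^{27+\varepsilon}\ll MN^{27/28+\varepsilon}.
\]
This proves Theorem \ref{thm:exp}. \qed

\appendix
\section{Mean values of arithmetic functions}

We collect the three routine estimates used in Section 3.

\subsection{Two asymptotics}

\begin{lemma}\label{lm:density}
Let $\cP$ be the set of all coprime pairs of positive integers, or of those with odd first entry, or of those with both entries odd. Put $d=6/\pi^2$, $4/\pi^2$ or $2/\pi^2$ respectively. Let $\Pi\subset[0,1]^2$ be a polygonal region with $O(1)$ sides, and let $\Pi'\subset[0,1]^2$ differ from $\Pi$ only within distance $O(1/\log x)$ of $O(1)$ lines. Then, uniformly,
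\[
\sum_{\substack{(m,n)\in\cP\\(\log m,\,\log n)/\log x\in\Pi'}}\frac1{mn}=\big(d|\Pi|+o(1)\big)\log^2x .
\]
\end{lemma}

\begin{proof}
For the rectangle $[0,y]\times[0,z]$, M\"obius inversion gives $dyz\log^2x+O(\log x)$. The lemma follows for each cell of a grid of mesh $1/L$. For large $x$, only $O(L)$ cells meet the sides of $\Pi$ or the neighbourhoods of the lines, and their total area is $O(1/L)$. Let $x$, and then $L$, tend to infinity.
\end{proof}

\begin{lemma}\label{lm:gamma}
Let $\gamma(m)$ be the number of real characters modulo $m^2$. Put $g(k)=\prod_{p\mid k}g(p)$, where $g(2)=\frac14$ and $g(p)=\frac{p-1}{p+1}$ for $p>2$. For $t\geq1$,
\[
\sum_{\substack{m\leq t\\(m,k)=1}}\frac{\gamma(m)}m=\frac4{\pi^2}g(k)\log^2t+O_k(\log2t).
\]
\end{lemma}

\begin{proof}
The function $\gamma$ is multiplicative. It equals $2$ at $2$ and at odd prime powers, and $4$ at the higher powers of $2$. Thus $\sum_{i\geq0}\gamma(p^i)p^{-i}=1/g(p)$. We have $\sum_{(m,k)=1}\gamma(m)m^{-s}=\zeta(s)^2E_k(s)$, where the Dirichlet series $E_k$ converges absolutely for $\Re s>\frac12$ and
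\[
E_k(1)=g(k)\prod_{p>2}(1-p^{-2})=\frac8{\pi^2}g(k).
\]
It remains to convolve with $\sum_{ab\leq t}1/(ab)=\frac12\log^2t+O(\log2t)$.
\end{proof}

\subsection{Real characters}

\begin{lemma}\label{lm:chars}
For $c\in\{\pm1,\pm2\}$ and any convex set $\cA\subset[1,x]^2$,
\[
\sum_{\substack{(m,A)\in\cA\\(m,c)=1,\ cA\neq\square}}\frac1{mA}
\sum_{\substack{\chi\bmod m^2\\ \chi\ \mathrm{real},\ \chi\neq\chi_0}}\chi(cA)\ll\log x .
\]
\end{lemma}

\begin{proof}
By the P\'olya--Vinogradov inequality, the partial sums of a non-principal character $\chi$ modulo $q$ are $O(q^{2/3})$. Put $\Delta(k)=\sum_{e\mid k}e^{-1/2}$. M\"obius inversion gives
\begin{align}
\sum_{b\leq t}\mu^2(b)\chi(b)&\ll\sum_{e\geq1}\min\{t/e^2,q^{2/3}\}\ll t^{1/2}q^{1/3},\label{eq:PV1}\\
\sum_{b\leq t,\ (b,k)=1}\chi(b)&\ll\sum_{e\mid k}\min\{t/e,q^{2/3}\}\leq\Delta(k)t^{1/2}q^{1/3}.\label{eq:PV2}
\end{align}

Each real character modulo $m^2$ is uniquely of the form
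\[
b\mapsto\mathbf 1_{(b,k)=1}\,\psi(b)\Big(\frac bd\Big),
\]
where $m=dk$, the number $d$ is odd and squarefree, and $\psi$ is a character modulo $(8,k^2)$. It is principal only when $d=1$ and $\psi$ is principal. Fix $k$ with $(k,c)=1$, and fix $\psi$. We claim that the sum over $d$ and $A$, with weight $1/(dA)$, is $O(\Delta(k))$. By convexity, fixing either variable confines the other to an interval.

For the terms with $d>A$, fix $A$. Since $cA$ is not a square, quadratic reciprocity shows that $d\mapsto(\frac{cA}d)$, supported on odd $d$, is a non-principal character modulo $4|c|A$. By \eqref{eq:PV1} and partial summation, the sum over $d$ is $O(A^{-7/6})$.

For the terms with $d\leq A$, fix $d$. Restoring the $A\geq d$ with $cA=\square$ costs $O(d^{-3/2})$. The character $\psi(\cdot)(\frac\cdot d)$ is non-principal, of modulus at most $8d$. By \eqref{eq:PV2} and partial summation, the sum over $A$ is $O(\Delta(k)d^{-7/6})$.

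Both bounds are summable, which proves the claim. The lemma follows from $\sum_{k\leq x}\Delta(k)/k\ll\log x$.
\end{proof}

\begin{thebibliography}{Bou15}

\bibitem[Bou15]{Bou15} J. Bourgain, \emph{A remark on solutions of the Pell equation}, Int. Math. Res. Not. (2015), 2841--2855; arXiv:1311.5911.

\bibitem[Di26]{Di26} Y. Diao, \emph{On the average of class numbers of indefinite binary quadratic forms}, arXiv:2610.28001.

\bibitem[Fo16]{Fo16} \'E. Fouvry, \emph{On the size of the fundamental solution of the Pell equation}, J. Reine Angew. Math. \textbf{717} (2016), 1--33.

\bibitem[HB78]{HB78} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem[Ho84]{Ho84} C. Hooley, \emph{On the Pellian equation and the class number of indefinite binary quadratic forms}, J. Reine Angew. Math. \textbf{353} (1984), 98--131.

\bibitem[Ka86]{Ka86} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.

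\bibitem[Mo94]{Mo94} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math. \textbf{84}, Amer. Math. Soc., 1994.

\bibitem[Tu34]{Tu34} P. Tur\'an, \emph{On a theorem of Hardy and Ramanujan}, J. London Math. Soc. \textbf{9} (1934), 274--276.

\bibitem[Xi18]{Xi18} P. Xi, \emph{Counting fundamental solutions to the Pell equation with prescribed size}, Compos. Math. \textbf{154} (2018), 2379--2402; arXiv:1704.04916.

\end{thebibliography}

\end{document}
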